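# Absolutely continuous lifting over invariants of reductive groups, and the endpoint regularity of roots of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a complex reductive group $G$ act linearly on $V$, with invariants generated in degrees at most $d$. We prove that every curve of class $W^{d,1}$ in $V/\!/G$ has an absolutely continuous lift to $V$ with derivative in weak $L^{d/(d-1)}$, and we give a scale-invariant bound. This answers a question of Losik, Michor and Rainer. For the symmetric group it settles two open problems of Parusiński and Rainer on roots of polynomials. The proof uses a quantitative version of the Tschirnhaus–Hensel scheme found in the dynamic Newton–Puiseux algorithm of Mannaa and Coquand.

## 1. Introduction

Let $G$ be a complex reductive group, possibly finite, and let $V$ be a finite-dimensional rational representation. Fix an integer $d\ge2$ and homogeneous generators $\sigma_1,\dots,\sigma_n$ of $\mathbb C[V]^G$, of degrees $1\le d_j\le d$. Put
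$$X=\sigma(V)\subset\mathbb C^n,\qquad p=\frac d{d-1}.$$
The set $X$ is the affine variety $V/\!/G$. A *lift* of a map $a$ into $X$ is a map $x$ into $V$ such that $\sigma\circ x=a$ and all the orbits $Gx(t)$ are closed.

The basic example is $S_d$ acting on $\mathbb C^d$. There a lift is a parametrization of the roots of
$$P_{a(t)}(Z)=Z^d+a_1(t)Z^{d-1}+\dots+a_d(t).$$

### 1.1. Previous results

**Reductive groups.** Losik, Michor and Rainer [LMR] proved that a smooth curve in $X$ has a locally absolutely continuous lift if it is generic, in the sense that it has no infinitely flat contact with smaller strata. They left open whether this holds for all smooth curves.

Parusiński and Rainer [PR4] proved it for finite groups, for polar representations, and for curves in the stable locus. In these cases $C^{d-1,1}$ curves have lifts in $W^{1,q}$ for all $q<p$. To my knowledge the general case has remained open.

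**Roots.** Ghisi and Gobbino [GG] obtained the weak $L^p$ estimate for radicals. Parusiński and Rainer proved absolute continuity of the roots of general polynomials [PR1]. They then showed that $C^{d-1,1}$ coefficients give $W^{1,q}$ roots for all $q<p$ [PR2].

Open Problem 1 of [PR2] asks for scale-invariant estimates. Open Problem 2 asks whether the derivative of a root lies in weak $L^p$, with an explicit bound. Question 1.3 of [PR4] asks for the weak $L^p$ estimate for finite groups.

**Continuity.** The map from coefficients to unordered roots is continuous from $C^d$ to $W^{1,q}$ for $q<p$ [PR5]. Remark 1.7 there leaves open whether $C^{d-1,1}$ convergence suffices. The recent paper [PR6] records the boundedness and continuity theorems in this same form.

**Several parameters.** On a domain in $\mathbb R^m$ the roots have an $SBV$ parametrization if the coefficients are $C^{k-1,1}$, for a non-optimal $k=k(d,m)\ge\max(d,m)$ [PR3]. Section 1.4 of [PR3] asks for better bounds under lower differentiability. The analogous $BV$ statement for finite groups is anticipated in [PR4].

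### 1.2. New results

For a compact interval $J$ and $f\in W^{d,1}(J)$, set
$$[f]_J=\sum_{k=1}^d|J|^{k-1}\|f^{(k)}\|_{L^1(J)},\qquad \|f\|_J=\|f\|_{L^\infty(J)}+[f]_J .$$
Both quantities are invariant under affine changes of the variable. For a curve $a$ in $\mathbb C^n$ put
$$R_J(a)=\max_j\|a_j\|_J^{1/d_j}.$$
The weak $L^p$ quasinorm is $\|f\|_{p,\infty}=\sup_{M>0}M\,|\{|f|>M\}|^{1/p}$.

**Theorem A.** *Let $I$ be a compact interval, let $a\in W^{d,1}(I,\mathbb C^n)$ take values in $X$, and let $R=R_I(a)$. Then $a$ has an absolutely continuous lift $x:I\to V$ with*
$$\|x'\|_{p,\infty}\le C|I|^{-1/d}\max_j\big(R^{d-d_j}[a_j]_I\big)^{1/d}\le C|I|^{-1/d}R. \tag{1}$$
*The constant $C$ does not depend on $a$ or $I$.*

*If $G$ is finite, every continuous lift is absolutely continuous and satisfies (1). The same holds for every continuous root of a monic polynomial of degree $d$ with $W^{d,1}$ coefficients, with $d_j=j$ and $C=C(d)$.*

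Lifts on adjacent intervals can be glued by an element of $G$. So Theorem A answers the question of [LMR] for every representation.

Estimate (1) is invariant under rescaling of both $t$ and $V$, so it solves Open Problems 1 and 2 of [PR2]. Together with the standard inequality
$$\|f\|_{L^q(I)}\le\Big(\frac p{p-q}\Big)^{1/q}|I|^{1/q-1/p}\|f\|_{p,\infty}\qquad(1\le q<p), \tag{2}$$
it answers Question 1.3 of [PR4]. It also weakens the hypothesis from $C^{d-1,1}=W^{d,\infty}$ to $W^{d,1}$.

The exponent and the order of smoothness are sharp for polynomials. The roots of $Z^d=t$ are not in $W^{1,p}$. Coefficients that are $C^{d-1,\alpha}$ for every $\alpha<1$ can give roots of unbounded variation [GG, Example 4.4].

**Theorem B.** *Let $G$ be finite and $1\le q<p$. Suppose that continuous maps $x_\nu:I\to V$ converge uniformly to $x$, and that $\sigma\circ x_\nu\to\sigma\circ x$ in $W^{d,1}$. Then $x_\nu\to x$ in $W^{1,q}$.*

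*Moreover, the map from coefficients to unordered roots is continuous from $W^{d,1}$, and hence from $C^{d-1,1}$, to $W^{1,q}$.*

**Theorem C.** *Let $G$ be finite and let $\Omega\subset\mathbb R^m$ be a bounded open box. Let $a\in C^{d-1,1}(\overline\Omega,\mathbb C^n)$ take values in $X$, and put $R=\max_j\|a_j\|_{C^{d-1,1}}^{1/d_j}$.*

1. *Every continuous lift $x$ on an open subset of $\Omega$ is weakly differentiable, with $\|\nabla x\|_{p,\infty}\le CR$.*
2. *There is a lift $x$ on all of $\Omega$ with $\|x\|_{BV(\Omega)}\le CR$.*

For polynomials, $\Omega$ may be any bounded Lipschitz domain, since the coefficients extend to a box. So $BV$ roots exist at the sharp order of smoothness, for any number of parameters. I do not claim the additional $SBV$ structure obtained in [PR3].

### 1.3. Method

Mannaa and Coquand [MC] run Abhyankar's proof of the Newton–Puiseux theorem without being able to decide whether a power series is zero. They need only one coefficient that is *apart* from zero. This witness makes the search for the Newton slope finite. When a test has no uniform answer they split the base and continue on each piece, which is the method of dynamic evaluation.

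We use the same Tschirnhaus–Hensel scheme. Flat contact is an analogous obstacle to the zero test, and our treatment of it resembles theirs. We define a quantitative notion of apartness, which leaves only finitely many possible Newton slopes. For curves that are apart from zero we induct on the slope. An arbitrary curve is handled by splitting its interval into pieces on which it is apart. The endpoint estimate comes from the Puiseux substitution $x=t^{1/d}y$, which makes the contributions of the dyadic scales summable.

Tschirnhaus transformations, splitting and Luna slices were already used for this problem in [LMR, PR2, PR4], and covers of overlap two in [PR2, PR4]. Our choice of intervals is in the spirit of Fefferman and Phong [FP]. None of the regularity theorems quoted above is used in the proofs.

## 2. Preliminaries

Throughout,
$$\theta=\frac1{d-1}=p-1=\frac pd .$$
For $a\in\mathbb C^n$ and $r>0$ put
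$$r\cdot a=(r^{d_j}a_j)_j,\qquad \rho(a)=\max_j|a_j|^{1/d_j}.$$
The set $X$ is stable under $a\mapsto r\cdot a$. The symbols $|a|$, $[a]_J$ and $\|a\|_J$ denote maxima over the components.

### 2.1. Calculus

Let $f\in W^{d,1}(J)$ and $h=|J|$. Then $f\in C^{d-1}$, and
$$\operatorname{osc}_Jf\le[f]_J,\qquad h^k\|f^{(k)}\|_\infty\le[f]_J\quad(1\le k\le d-1). \tag{3}$$
Repeated integration gives, for $1\le m\le d$ and every $t\in J$,
$$\|f\|_J\le C\sum_{k<m}h^k|f^{(k)}(t)|+C\sum_{k=m}^dh^{k-1}\|f^{(k)}\|_{L^1(J)}. \tag{4}$$
The Leibniz rule gives $\|fg\|_J\le C\|f\|_J\|g\|_J$.

If $\Psi$ is smooth near a fixed compact set containing $a(J)$, and $\|a\|_J\le B$, then
$$[\Psi\circ a]_J\le C(\Psi,B)\,[a]_J. \tag{5}$$
This follows from (3) and the chain rule, each term of which contains at most one derivative of $a$ of order $d$. For the same reason, composition with $\Psi$ is continuous in $W^{d,1}$.

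A curve $u$ in a metric space is absolutely continuous (AC) if $\operatorname{dist}(u(s),u(t))\le\int_s^tm$ for some $m\in L^1$ and all $s<t$. The least such $m$ is the metric speed $|\dot u|$, which is determined locally.

**Lemma 1.** *Let $u,w$ be curves in metric spaces, defined on $J$, with $w$ AC. Suppose that every $t\in J$ has a neighbourhood in which*
$$\operatorname{dist}(u(s),u(t))\le C\operatorname{dist}(w(s),w(t)),$$
*with $C$ independent of $t$. Then $u$ is AC and $|\dot u|\le C|\dot w|$.*

*Proof.* By Cousin's lemma, any $[s,t]\subset J$ has a tagged partition in which each piece lies in the given neighbourhood of its tag. Summing over the pieces gives $\operatorname{dist}(u(s),u(t))\le C\int_s^t|\dot w|$. ∎

### 2.2. A metric on the quotient

Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian product on $V$, linear in the first variable. Write $\mathfrak k$ and $\mathfrak g$ for the Lie algebras. The closed cone of *minimal vectors* is
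$$\mathcal M=\{v\in V:\langle\xi v,v\rangle=0\text{ for all }\xi\in\mathfrak g\}.$$
For finite $G$ it is all of $V$. We use the following theorem.

> **Kempf–Ness theorem** [KN, Sch]. Each fibre $\sigma^{-1}(a)$, $a\in X$, meets $\mathcal M$ in a single $K$-orbit $\mathcal M_a$, which consists of the points of least norm in the fibre. The induced map $\mathcal M/K\to X$ is a homeomorphism. For $v\in\mathcal M$, the orbit $Gv$ is closed and $G_v$ is the complexification of $K_v$.

Thus $\delta(a,b)=\operatorname{dist}(\mathcal M_a,\mathcal M_b)$ is a metric on $X$ inducing its usual topology. The function $\rho\circ\sigma$ is positive on the unit sphere of $\mathcal M$. By homogeneity,
$$\delta(r\cdot a,r\cdot b)=r\,\delta(a,b),\qquad\delta(a,0)\le C\rho(a). \tag{6}$$
For curves in $X$, "AC" and $|\dot a|$ always refer to $\delta$. Ordinary derivatives in $\mathbb C^n$ are written $a'$ and $a^{(k)}$.

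**Lemma 2.** *Let $a:J\to X$ be continuous.*

1. *If $a$ is AC, it has an AC lift $x:J\to\mathcal M$ with $|x'|\le|\dot a|$.*
2. *If $a$ is AC and $r>0$ is a $C^1$ function, then $r\cdot a$ is AC, with speed at most $r|\dot a|+|r'|\,\delta(a,0)$.*
3. *If $a$ is locally AC on $O=\{a\ne0\}$ and $|\dot a|\in L^1(O)$, then $a$ is AC, with speed zero almost everywhere outside $O$.*

*Proof.* (1) On a dyadic partition $(t_i)$ choose successively $x(t_i)\in\mathcal M_{a(t_i)}$ with
$$|x(t_{i+1})-x(t_i)|=\delta(a(t_{i+1}),a(t_i)).$$
These points are bounded, and $|x(t)-x(s)|\le\int_s^t|\dot a|$ for partition points $s<t$. Take a diagonal limit as the partition is refined, and extend by continuity.

(2) Multiply this lift by $r$.

(3) If $[s,t]\not\subset O$, pass through the first and last zeros of $a$ in $[s,t]$. In all cases this gives $\delta(a(s),a(t))\le\int_{[s,t]\cap O}|\dot a|$. ∎

### 2.3. The Hensel step

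Let $v\in\mathcal M$, $H=G_v$ and $S=(\mathfrak gv)^\perp$. The complex subspace $S$ is $K_v$-stable, hence $H$-stable.

> **Luna's slice theorem** [Lu]. The morphism $S/\!/H\to V/\!/G$ induced by $y\mapsto v+y$ is étale at the image of $0$.

For $S_d$ this is Hensel's lemma: a factorization into coprime factors persists analytically under perturbation.

Let $\mathfrak n\subset\mathbb C[S]^H$ be the ideal of invariants vanishing at $0$. By étaleness, the polynomials $\sigma_j(v+y)-\sigma_j(v)$ span $\mathfrak n/\mathfrak n^2$. Their homogeneous components therefore generate $\mathbb C[S]^H$. So we may choose a system $\tau$ of homogeneous generators *of degrees at most $d$*.

Give $X_1=\tau(S)$ its Kempf–Ness metric. There is a holomorphic map $\Psi$, defined near $\sigma(v)$ in $\mathbb C^n$, that restricts to an isomorphism of germs $(X,\sigma(v))\to(X_1,0)$ and satisfies
$$\Psi(\sigma(v+y))=\tau(y)\qquad\text{for small }y\in S. \tag{7}$$

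**Lemma 3.** *There is a constant $C$ with the following property. If $y\in S$ is sufficiently small and minimal for $H$, and $z=v+y$, then*
$$\delta(\sigma(w),\sigma(z))\le C|w-z|$$
*for all $w$ in some neighbourhood of $z$.*

For finite $G$ this is obvious, with $C=1$. The general case is proved in Section 4, which is independent of Section 3.

**Corollary 4.** *Let $a$ be a curve in a sufficiently small neighbourhood of $\sigma(v)$ in $X$. If $b=\Psi\circ a$ is AC in $X_1$, then $a$ is AC and $|\dot a|\le C|\dot b|$.*

*Proof.* Lift $b$ to a curve $y$ of minimal vectors in $S$, using Lemma 2. It is small by (6), so $a=\sigma(v+y)$ by (7). Apply Lemmas 3 and 1. ∎

## 3. Proof of Theorem A

For a curve $a:J\to X$ put
$$E(a,J)=\sup_{M>0}M^p\,\big|\{t\in J:|\dot a|(t)>M\}\big|,$$
with $E=\infty$ if $a$ is not AC. This quantity is subadditive under finite subdivisions of $J$. We have $E(r\cdot a,J)=r^pE(a,J)$ for constant $r$, and $|J|^\theta E(a,J)$ is invariant under affine changes of the variable.

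**Proposition 5.** *For every $B\ge1$ there is a constant $C$ such that each $W^{d,1}$ curve $a:J\to X$ with $\|a\|_J\le B$ satisfies*
$$E(a,J)\le C\big([a]_J/|J|\big)^\theta. \tag{$*$}$$

We keep $d$ fixed and induct on the dimension of $G$, then on its number of components. So we assume the proposition for all representations of proper reductive subgroups whose invariants are generated in degrees at most $d$. By (5), the statement does not depend on the choice of generators. Constants below may depend on $B$.

### Step 1. The Tschirnhaus transformation

Write $V=V^G\oplus V'$ orthogonally. Then $X$ is the metric product of $V^G$ and $V'/\!/G$. By (3), the component $z$ of the curve in $V^G$ satisfies
$$\|z'\|_{p,\infty}^p\le|J|\big([z]_J/|J|\big)^p\le C\big([z]_J/|J|\big)^\theta.$$
This settles the trivial group. In general it lets us assume $V^G=0$. We may also assume that $X$ is not a point.

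### Step 2. Curves that stay away from zero

*If $\|a\|_J\le B$ and $|a|\ge1/B$ on $J$, then $(*)$ holds.*

Every nonzero $v\in\mathcal M$ has a proper stabilizer. Cover the compact set $X\cap\{1/B\le|a|\le B\}$ by finitely many small balls to which Corollary 4 and (5) apply. Since $|a'|\le B/|J|$, we can divide $J$ into a bounded number of equal intervals $J'$, each mapped into one ball.

On $J'$ the curve $b=\Psi\circ a$ satisfies $\|b\|_{J'}\le C$ and $[b]_{J'}\le C[a]_J$. The induction hypothesis and Corollary 4 give $(*)$.

### Step 3. Curves that are apart from zero

Consider the finite set of slopes
$$\Lambda=\{k/d_j:1\le j\le n,\ 0\le k<d_j\}\subset[0,1-1/d].$$
For $\kappa\in\Lambda$ and $h>0$ define
$$N_\kappa(a;t,h)=\max\Big\{\big(h^k|a_j^{(k)}(t)|\big)^{1/d_j}:1\le j\le n,\ 0\le k\le\kappa d_j\Big\}.$$
Call $a$ **$(\kappa,B)$-apart on $J$** if
$$0<R_J(a)\le B\,N_\kappa(a;t,|J|)\qquad\text{for all }t\in J.$$
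This condition is invariant under $a\mapsto r\cdot a$ and under affine changes of the variable.

We prove two statements by induction on $\kappa\in\Lambda$, for all $B\ge1$.

* $(\mathrm I_\kappa)$ If $a$ is $(\kappa,B)$-apart on $J$, then $E(a,J)\le CR_J(a)^p|J|^{-\theta}$.
* $(\mathrm{II}_\kappa)$ If in addition $\|a\|_J\le B$, then $(*)$ holds.

**$(\mathrm I_\kappa)$ implies $(\mathrm{II}_\kappa)$.** Let $R=R_J(a)$ and $\tilde a=R^{-1}\cdot a$, so that $\|\tilde a\|_J=1$. We claim that
$$|J|^\theta E(\tilde a,J)\le C[\tilde a]_J^\theta.$$
If $[\tilde a]_J\ge1/3$, this follows from $(\mathrm I_\kappa)$. Otherwise a component with $\|\tilde a_j\|_J=1$ has supremum at least $2/3$ and oscillation at most $1/3$. Then $|\tilde a|\ge1/3$ on $J$, and Step 2 applies.

Since $R\le B$, we have $[\tilde a]_J\le CR^{-d}[a]_J$. Multiplying the claim by $R^p=R^{d\theta}$ gives $(*)$.

**The base case.** After the same normalization, $(\mathrm I_0)$ follows from Step 2.

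Now let $\kappa>0$, and let $\kappa'$ be its predecessor in $\Lambda$. For integers $k\ge0$, the conditions $k\le\kappa'd_j$ and $k<\kappa d_j$ are equivalent. To prove $(\mathrm I_\kappa)$, normalize to $J=[0,1]$ and $R_J(a)=1$. Then
$$|a_j^{(k)}|\le1\quad(0\le k\le d-1),\qquad\int_J|a_j^{(k)}|\le1\quad(1\le k\le d). \tag{8}$$
We must show that $E(a,J)\le C$.

**(a) Choosing a centre.** Put $c=B^{-d}/2$. By (8), we can divide $J$ into a bounded number of intervals on each of which every $a_j^{(k)}$ with $k\le d-1$ oscillates by at most $c$.

Fix one such interval $J'$. By apartness there are $j$, $k\le\kappa d_j$ and a complex number $u$ with $|u|=1$ such that
$$\operatorname{Re}\big(ua_j^{(k)}\big)\ge c\quad\text{on }J'.$$

* If $k<\kappa d_j$, let $t_0$ be any point of $J'$.
* If $k=\kappa d_j$, then $k\ge1$. Let $t_0$ minimize $|\operatorname{Re}(ua_j^{(k-1)})|$ on $J'$. Then $|a_j^{(k-1)}(t)|\ge c|t-t_0|$ on $J'$.

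In both cases $N_{\kappa'}(a;t,h)\ge(ch^k)^{1/d_j}\ge ch^\kappa$ whenever $t\in J'$ and $0<h\le|t-t_0|$.

Cut $J'$ at $t_0$, then translate and reflect. It suffices to bound $E(a,[0,T])$, where $T\le1$, the bounds (8) hold on $[0,T]$, and
$$N_{\kappa'}(a;t,h)\ge ch^\kappa\qquad(0<h\le t\le T). \tag{9}$$

**(b) The slope drops away from the centre.** Let $A=[h,2h]\subset[0,T]$. Apply (4) to $a_j$ on $A$ with $m=\lceil\kappa d_j\rceil$, which lies between $1$ and $d-1$.

The first sum in (4) is at most $CN_{\kappa'}(a;t,h)^{d_j}$. By (8), the second is at most $Ch^m\le Ch^{\kappa d_j}$. By (9), therefore,
$$\|a_j\|_A\le CN_{\kappa'}(a;t,h)^{d_j}\qquad\text{for all }t\in A.$$
So $a$ is $(\kappa',C)$-apart on $A$.

**(c) The central interval.** Let $r=\rho(a(0))^d\le1$. If $r=0$, put $\ell=0$. Otherwise let $\ell$ be the largest of $T,T/2,T/4,\dots$ that is at most $r/2$.

Suppose $r>0$. By (8), on $[0,\ell]$ we have
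$$|a_j(t)-a_j(0)|\le\ell\le\tfrac12r^{d_j/d},\qquad[a]_{[0,\ell]}\le d\ell.$$
Hence $\rho(a)\ge r^{1/d}/2$ there, and $R_{[0,\ell]}(a)\le Cr^{1/d}$. So $a$ is $(0,C)$-apart on $[0,\ell]$, and $(\mathrm{II}_0)$ gives $E(a,[0,\ell])\le C$.

In either case, the rest of $(0,T]$ is covered by the intervals $A=[h,2h]\subset[\ell,T]$ with $h=2^{-i}T$. Each has $h>r/4$. Summing geometric series, we find that the numbers
$$\omega_A=(r/h)^{1/d}+h^{1/d}$$
satisfy $\sum_A\omega_A^\theta\le C$.

**(d) The Puiseux substitution.** Put
$$b(t)=t^{-1/d}\cdot a(t),\qquad\text{that is,}\qquad b_j(t)=t^{-d_j/d}a_j(t).$$
This is again a curve in $X$. By the Leibniz rule, multiplying the components by $(t/h)^{\pm d_j/d}$ changes $R_A$ and $N_{\kappa'}(\,\cdot\,;t,h)$, for $t\in A$, only by bounded factors. So (b) shows that $b$ is $(\kappa',C)$-apart on each $A$.

We claim that
$$\|b\|_A\le C,\qquad\sum_A[b]_A^\theta\le C. \tag{10}$$

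If $d_j<d$, then $\|a_j\|_A\le r^{d_j/d}+Ch$, and hence
$$\|b_j\|_A\le C\big((r/h)^{d_j/d}+h^{1-d_j/d}\big)\le C\omega_A.$$

If $d_j=d$, write
$$b_j(t)=\frac{a_j(0)}t+f(t),\qquad f(t)=\frac{a_j(t)-a_j(0)}t .$$
The first term has $\|\cdot\|_A$-norm at most $Cr/h\le C\omega_A$. Also $|f|\le1$. It remains to bound $\sum_A[f]_A^\theta$.

* Suppose $d\ge3$. By (8), the function $e(t)=a_j(t)-a_j(0)-a_j'(0)t$ satisfies $\|e\|_A\le Ch^2$. So $[f]_A=[e/t]_A\le Ch$, which suffices.
* Suppose $d=2$, so that $\theta=1$. We have $t^2f'(t)=\int_0^tsa_j''(s)\,ds$. Fubini's theorem gives $\int_0^T|f'|\le\int_0^T|a_j''|\le1$. Since $tf''=a_j''-2f'$,
$$\sum_A[f]_A\le\int_0^T\big(|f'|+t|f''|\big)\,dt\le4.$$

This proves (10).

**(e) Summation.** By $(\mathrm{II}_{\kappa'})$, we have $E(b,A)\le C([b]_A/h)^\theta$. By Lemma 2(2), (6) and (10), the curve $a$ is AC on each $A$, with
$$|\dot a|\le t^{1/d}|\dot b|+Ct^{-1/p}.$$
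The last term has bounded weak $L^p$ quasinorm on $(0,\infty)$. For the other term, $p/d=\theta$ gives
$$M^p\big|\{t\in[\ell,T]:t^{1/d}|\dot b|>M\}\big|\le\sum_A(2h)^\theta E(b,A)\le C\sum_A[b]_A^\theta\le C.$$
In particular the speed is integrable. So if $\ell=0$, continuity shows that $a$ is AC up to $0$.

Together with (c), this gives $E(a,[0,T])\le C$ and proves $(\mathrm I_\kappa)$.

### Step 4. Dynamic splitting

Let $a$ be arbitrary with $\|a\|_J\le B$. We may assume $J=[0,1]$ and $\eta=[a]_J>0$.

Put $\kappa=\max\Lambda$, so that $k\le\kappa d_j$ means $k<d_j$. For a compact interval $Q\subset J$ define
$$\mu(Q)=\int_Q\Big(\eta+\sum_j|a_j^{(d)}|\Big),\qquad\varepsilon(Q)=\big(|Q|^{d-1}\mu(Q)\big)^{1/d},$$
$$N(Q)=\min_{t\in Q}N_\kappa(a;t,|Q|).$$
Then $\mu(J)\le(n+1)\eta$ and $\eta^{1/d}|Q|\le\varepsilon(Q)\le C$.

For $d_j\le k\le d-1$, the bounds (3) and $\eta\le B$ give
$$|Q|^{k-1}\|a_j^{(k)}\|_{L^1(Q)}\le\eta|Q|^k\le C\big(\eta^{1/d}|Q|\big)^{d_j}\le C\varepsilon(Q)^{d_j}.$$
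For $k=d$ the left side is at most $\varepsilon(Q)^d\le C\varepsilon(Q)^{d_j}$. Apply (4) with $m=d_j$, at a point where the minimum $N(Q)$ is attained. We obtain
$$R_Q(a)\le C\big(N(Q)+\varepsilon(Q)\big). \tag{11}$$
So $a$ is $(\kappa,C)$-apart on every $Q$ that passes the test $N(Q)\ge\varepsilon(Q)$. If $J$ passes, $(\mathrm{II}_\kappa)$ finishes the proof.

Suppose that $J$ fails. For $t$ with $a(t)\ne0$, consider the intervals $[t-s,t+s]\cap J$. Both $N$ and $\varepsilon$ depend continuously on $s$. As $s\to0$ they tend to $\rho(a(t))>0$ and to $0$, respectively. At $s=1$ the test fails.

Hence one of these intervals, $Q_t$, has $N(Q_t)=\varepsilon(Q_t)>0$. By (11) and $(\mathrm I_\kappa)$,
$$E(a,Q_t)\le C\varepsilon(Q_t)^p|Q_t|^{-\theta}=C|Q_t|^{1-\theta}\mu(Q_t)^\theta.$$
In particular $a$ is locally AC on $\{a\ne0\}$.

Cover a compact set $F\subset\{a\ne0\}$ by finitely many of the $Q_t$, and pass to a minimal subcover $(Q_i)$. No point lies in three of the $Q_i$. Hölder's inequality gives
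$$M^p\big|\{t\in F:|\dot a|>M\}\big|\le C\sum_i|Q_i|^{1-\theta}\mu(Q_i)^\theta\le C\mu(J)^\theta\le C\eta^\theta.$$
Exhaust $\{a\ne0\}$ by such sets $F$ and apply Lemma 2(3). This proves Proposition 5. ∎

### Conclusion of the proof

The case $R=0$ is trivial. Otherwise, Proposition 5 applied to $R^{-1}\cdot a$ shows that $|\dot a|$ satisfies the bound (1). Lemma 2(1) provides a lift with the same bound. Its values are minimal vectors, so their orbits are closed.

Let $G$ be finite and let $x$ be any continuous lift. For $s$ near $t$, the point of $Gx(t)$ nearest to $x(s)$ is $x(t)$. So $|x(s)-x(t)|=\delta(a(s),a(t))$, and Lemma 1 shows that $x$ is AC with
$$|x'|\le|\dot a|. \tag{12}$$

Finally, let $\lambda$ be a continuous root of $P_a$. For $s$ near $t$, the root of $P_{a(t)}$ nearest to $\lambda(s)$ is $\lambda(t)$. So $|\lambda(s)-\lambda(t)|\le\delta(a(s),a(t))$, and Lemma 1 applies again. ∎

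## 4. Proof of Lemma 3

The difficulty is that $v+y$ need not be minimal for $G$ when $y$ is minimal for $H$. We first prove the required estimate at minimal vectors. We then show that $v+y$ can be moved to a minimal vector by a uniformly bounded transformation.

### 4.1. Coordinates near a minimal vector

Let $v\in\mathcal M$, and let $\mathfrak m$ be a $K_v$-stable complement of $\mathfrak k_v$ in $\mathfrak k$. For $\xi,\zeta\in\mathfrak k$,
$$2i\operatorname{Im}\langle\xi v,\zeta v\rangle=\langle[\xi,\zeta]v,v\rangle=0.$$
So $V=\mathfrak mv\oplus i\mathfrak mv\oplus S$ is an orthogonal decomposition over $\mathbb R$. By the inverse function theorem, the map
$$K\times_{K_v}(\mathfrak m\times S)\to V,\qquad[k,\xi,y]\mapsto z=ke^{i\xi}(v+y),$$
identifies a neighbourhood of the zero section with a $K$-invariant neighbourhood $U$ of $Kv$.

Put $D(z)^2=|\xi v|^2+|y|^2$. Since $i\xi v+y$ is normal to $Kv$ at $v$, we have $\operatorname{dist}(z,Kv)=D+O(D^2)$.

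The operator $i\xi$ is Hermitian, and $\xi v$ is orthogonal to both $v$ and $y$. Expanding $\langle e^{2i\xi}(v+y),v+y\rangle$ therefore gives
$$|z|^2=|v+y|^2+2|\xi v|^2+O(D^3). \tag{13}$$
The linear form $y\mapsto\langle y,v\rangle$ on $S$ is $K_v$-invariant, hence $H$-invariant. By (7), its value depends only on $\sigma(z)$, provided $U$ is small.

**Lemma 6.** *For every $v\in\mathcal M$ and all $w$ sufficiently near $v$, we have $\delta(\sigma(w),\sigma(v))\le2|w-v|$.*

*Proof.* Choose $w^*\in\mathcal M_{\sigma(w)}$. Then $|w^*|\le|w|$, and $w^*$ approaches $Kv$ as $w\to v$. By (13),
$$F(z):=|z|^2-|v|^2-2\operatorname{Re}\langle y,v\rangle=|y|^2+2|\xi v|^2+O(D^3).$$
The term $\langle y,v\rangle$ is the same for $w$ and $w^*$, so $F(w^*)\le F(w)$. Hence
$$(1-o(1))D(w^*)^2\le(2+o(1))D(w)^2.$$
Since $\delta(\sigma(w),\sigma(v))=\operatorname{dist}(w^*,Kv)$, the lemma follows. ∎

### 4.2. A bounded least-squares problem

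The next lemma is a relative of the boundedness of scaled pseudoinverses [St]. Its point is that the bound survives where the dimension of the orbits drops.

**Lemma 7.** *Let a compact Lie group $K$ act isometrically on a Riemannian manifold, and let $Y$ be a smooth invariant vector field. For each compact subset there is a constant $C$ such that, at each of its points $z$, the function $\zeta\mapsto|Y(z)-\zeta z|$ on $\mathfrak k$ has a minimizer with $|\zeta|\le C$.*

*Proof.* The statement is local near a point $z_0$. We may assume that $K$ is connected and that the norm on $\mathfrak k$ is invariant. We induct on $\dim K$, the case of dimension zero being trivial.

*Case 1: $z_0$ is not fixed.* Its stabilizer $L$ has smaller dimension. Write $\mathfrak k=\mathfrak l\oplus\mathfrak q$ with $\mathfrak q$ stable under $L$. Let $\Sigma$ be a small $L$-invariant slice through $z_0$. For $z\in\Sigma$, the map $\mathfrak q\to\mathfrak qz$ is uniformly injective, and $\mathfrak qz$ is complementary to $T_z\Sigma$.

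Identify $T_z\Sigma$ with the quotient of the ambient tangent space by $\mathfrak qz$. The quotient metric and the image $\overline Y$ of $Y$ are smooth and $L$-invariant. By induction there is a bounded $\zeta_1\in\mathfrak l$ minimizing the quotient norm of $\overline Y(z)-\zeta_1z$.

Choose $\zeta_2\in\mathfrak q$ minimizing $|Y(z)-\zeta_1z-\zeta_2z|$. It is bounded by uniform injectivity, and $\zeta_1+\zeta_2$ is a minimizer over $\mathfrak k$. By equivariance, the bound extends from the slice to a neighbourhood of $z_0$.

*Case 2: $z_0$ is fixed.* Linearize the action near $z_0$ as $W_0\oplus W$, with $W_0$ trivial and $W^K=0$. Let $\gamma$ denote the metric.

The orbits lie in the leaves $\{e\}\times W$. Replacing $Y$ by its $\gamma$-orthogonal projection to the leaves does not change the minimizers. After this replacement, $Y(e,0)\in W^K=0$.

Consider the manifold of triples $(e,r,w)\in W_0\times\mathbb R\times W$ with $e$ and $r$ small and $0<|w|<2$. Give it the invariant metric and vector field
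$$|de|^2+dr^2+\gamma_{(e,rw)}|_W,\qquad\big(0,0,r^{-1}Y(e,rw)\big).$$
The field is smooth across $r=0$. This manifold has no fixed points, so Case 1 gives uniformly bounded minimizers on a compact set $\{|e|\le\epsilon,\ |r|\le\epsilon,\ |w|=1\}$.

For $r\ne0$, a minimizer at $(e,r,w)$ is also a minimizer for the original problem at $(e,rw)$. At $(e,0)$ take $\zeta=0$. ∎

### 4.3. Moving to a minimal vector

Return to the coordinates of §4.1. Define smooth $K$-invariant functions on $U$ by
$$\phi_0(z)=|v+y|^2+2|\xi v|^2,\qquad\psi(z)=|z|^2-\phi_0(z),\qquad\phi_s=\phi_0+s\psi.$$
By (13), the derivatives of $\psi$ of order at most two vanish on $Kv$. After shrinking $U$, the forms
$$\gamma_s(u,w)=\operatorname{Hess}\phi_s(u,w)+\operatorname{Hess}\phi_s(iu,iw)$$
are therefore uniformly positive definite for $-1<s<2$. They are invariant under $K$ and under multiplication by $i$.

For $\xi\in\mathfrak k$ put
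$$\Phi_s^\xi(z)=(d\phi_s)_z(i\xi z).$$
Since $\phi_1=|z|^2$, a point $z\in U$ is minimal exactly when $\Phi_1^\xi(z)=0$ for all $\xi$.

Differentiating the identity $(d\phi_s)_z(\xi z)=0$ in the direction $iw$ gives
$$(d\phi_s)_z(i\xi w)=-\operatorname{Hess}\phi_s(\xi z,iw).$$
It follows that
$$(d\Phi_s^\xi)_z(w)=\gamma_s(i\xi z,w). \tag{14}$$

Let $y\in S$ be small and minimal for $H$, and put $z_0=v+y$. Then $\Phi_0^\xi(z_0)=0$ for all $\xi\in\mathfrak k$, for the following reasons.

* For $\xi\in\mathfrak m$, we have $\phi_0(e^{ir\xi}z_0)=|z_0|^2+2r^2|\xi v|^2$.
* For $\xi\in\mathfrak k_v$, we have $\phi_0(e^{ir\xi}z_0)=|v|^2+2\operatorname{Re}\langle y,v\rangle+|e^{ir\xi}y|^2$. This is stationary at $r=0$ because $y$ is minimal.

We now follow this zero from $s=0$ to $s=1$. Fix a compact invariant neighbourhood $U_0\subset U$ of $Kv$. Apply Lemma 7 to $(-1,2)\times U$, with the metric $ds^2+\gamma_s$ and the vector field dual to the invariant one-form $u\mapsto-d\psi(iu)$ on $U$.

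For every $(s,z)\in[0,1]\times U_0$ we obtain $\zeta\in\mathfrak k$ with
$$|\zeta|\le C,\qquad\gamma_s(\xi z,\zeta z)=-d\psi_z(i\xi z)\quad\text{for all }\xi\in\mathfrak k. \tag{15}$$
Taking $\xi=\zeta$ gives $|\zeta z|\le C|d\psi_z|\le C\operatorname{dist}(z,Kv)$. Therefore
$$\operatorname{dist}(e^{ir\zeta}z,Kv)\le(1+Cr)\operatorname{dist}(z,Kv)\qquad(0\le r\le1). \tag{16}$$
By (14) and (15),
$$\frac d{dr}\Big|_{r=0}\Phi_{s+r}^\xi(e^{ir\zeta}z)=d\psi_z(i\xi z)+\gamma_s(i\xi z,i\zeta z)=0. \tag{17}$$

For a positive integer $\nu$ define
$$z_{k+1}=e^{i\zeta_k/\nu}z_k\qquad(0\le k<\nu),$$
where $\zeta_k$ satisfies (15) at $(k/\nu,z_k)$. By (16), these points and the arcs joining them stay within $e^C|y|$ of $Kv$. So they stay in $U_0$ if $y$ is small, independently of $\nu$.

By (17) and Taylor's formula, for $|\xi|\le1$,
$$\big|\Phi_{(k+1)/\nu}^\xi(z_{k+1})-\Phi_{k/\nu}^\xi(z_k)\big|\le C/\nu^2.$$
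Thus $|\Phi_1^\xi(z_\nu)|\le C/\nu$. Moreover $z_\nu=g_\nu z_0$, where $g_\nu\in G$ has operator norm bounded independently of $\nu$ and $y$.

A subsequence of $g_\nu$ converges to a linear map $g$ with
$$\|g\|\le C,\qquad\sigma\circ g=\sigma,\qquad gz_0\in\mathcal M.$$
Apply Lemma 6 at $gz_0$. For $w$ near $z_0$,
$$\delta(\sigma(w),\sigma(z_0))=\delta(\sigma(gw),\sigma(gz_0))\le2\|g\|\,|w-z_0|.$$
This proves Lemma 3 and completes the proof of Theorem A. ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

Put $a_\nu=\sigma\circ x_\nu$ and $a=\sigma\circ x$. By Theorem A, the derivatives $x_\nu'$ are bounded in weak $L^p$. By Vitali's theorem it suffices to show that $x_\nu'\to x'$ in measure.

We induct on $|G|$. The components in $V^G$ converge in $W^{d,1}$, so we may assume $V^G=0$.

Suppose $v=x(t)\ne0$. By (7), on an interval around $t$ and for large $\nu$,
$$\tau(x_\nu-v)=\Psi(a_\nu)\to\Psi(a)=\tau(x-v)\quad\text{in }W^{d,1}.$$
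The induction hypothesis for $G_v$ gives convergence in measure on this interval. Hence we have convergence in measure on $\{x\ne0\}$.

It remains to treat $\{x=0\}$. The derivative of an AC function vanishes almost everywhere on its zero set. So, up to a null set, $\{x=0\}$ is the compact set
$$Z=\{a=a'=\dots=a^{(d-1)}=0\},$$
and both $x'$ and $a^{(d)}$ vanish almost everywhere on $Z$.

Divide $I$ into $k$ equal intervals. Let $Z_k$ be the union of those intervals $Q$ that meet $Z$. On each such $Q$, (4) gives
$$[a]_Q\le C|Q|^{d-1}\int_Q|a^{(d)}|.$$
By $(*)$, (12) and (2), we also have $\int_Q|x_\nu'|\le C[a_\nu]_Q^{1/d}$, with $C$ independent of $Q$ and $\nu$. Hence
$$\limsup_{\nu\to\infty}\int_Z|x_\nu'|\le C\sum_Q|Q|^{1-1/d}\Big(\int_Q|a^{(d)}|\Big)^{1/d}\le C\Big(\int_{Z_k}|a^{(d)}|\Big)^{1/d}.$$
The right side tends to $0$ as $k\to\infty$. This proves the first assertion.

The $W^{1,q}$ topology on unordered roots is defined through Almgren's embedding; see [PR5]. Its components are obtained by sorting the numbers $\operatorname{Re}(u\lambda_1),\dots,\operatorname{Re}(u\lambda_d)$, for finitely many fixed $u\in\mathbb C$. So it is built from linear maps, maxima and minima, all of which act continuously on $W^{1,q}$.

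Let $a_\nu\to a$ in $W^{d,1}$, and choose continuous parametrizations $x_\nu$ of the roots. They are bounded and equicontinuous by Theorem A. Every subsequence has a further subsequence converging uniformly to a parametrization of the roots of $P_a$. By the first assertion it converges in $W^{1,q}$. The unordered limit does not depend on the subsequence, so the unordered roots converge. ∎

### Proof of Theorem C

On each segment of $\overline\Omega$ joining opposite faces and parallel to a coordinate axis, Section 3 bounds the weak $L^p$ quasinorm of $|\dot a|$ by $CR$. Part 1 follows from (12), Fubini's theorem, and the characterization of Sobolev functions by absolute continuity on lines.

For part 2 we average over fundamental domains, an idea used for other lifting problems in [DI, IL]. Let $w$ lie in the unit ball of $V$. For $a\in X$, let $s_w(a)$ be the point of the finite orbit $\sigma^{-1}(a)$ that maximizes $\operatorname{Re}\langle\cdot,w\rangle$, with ties broken lexicographically. This is a Borel function of $(w,a)$. We claim that
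$$\int_{|w|\le1}|s_w(a)-s_w(b)|\,dw\le C\delta(a,b). \tag{18}$$

Choose representatives $x,y$ of $a,b$ with $|x-y|=\delta(a,b)=:\delta$. Suppose $s_w(a)=gx$ and $s_w(b)=g'y$. Then
$$|gx-g'y|\le|gx-g'x|+\delta.$$
The two maximality conditions give
$$0\le\operatorname{Re}\langle gx-g'x,w\rangle\le2\delta.$$
If $gx\ne g'x$, this confines $w$ to a slab whose intersection with the unit ball has volume at most $C\delta/|gx-g'x|$. Summing over the pairs $(g,g')$ proves (18).

Put $x_w=s_w\circ a$. By (18) and the bound on segments, for every $h>0$,
$$\int_{|w|\le1}\sum_{i=1}^m\frac1h\int_{\Omega\cap(\Omega-he_i)}|x_w(u+he_i)-x_w(u)|\,du\,dw\le CR.$$
By Fatou's lemma, there is a $w$ for which the inner sum is at most $CR$ along a sequence $h\to0$. The distributional derivatives of this $x_w$ are then measures of total mass at most $CR$. Finally, $|x_w|\le CR$ by (6). ∎

## References

* **[DI]** J. Dávila, R. Ignat, *Lifting of BV functions with values in $S^1$*, C. R. Math. Acad. Sci. Paris 337 (2003).
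* **[FP]** C. Fefferman, D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Natl. Acad. Sci. USA 75 (1978).
* **[GG]** M. Ghisi, M. Gobbino, *Higher order Glaeser inequalities and optimal regularity of roots of real functions*, Ann. Sc. Norm. Super. Pisa (5) 12 (2013); arXiv:1107.2694.
* **[IL]** R. Ignat, X. Lamy, *Lifting of $\mathbb{RP}^{d-1}$-valued maps in BV and applications to uniaxial Q-tensors*, arXiv:1706.01281.
* **[KN]** G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732 (1979).
* **[LMR]** M. Losik, P. W. Michor, A. Rainer, *A generalization of Puiseux's theorem and lifting curves over invariants*, Rev. Mat. Complut. 25 (2012); arXiv:0904.2068.
* **[Lu]** D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).
* **[MC]** B. Mannaa, T. Coquand, *Dynamic Newton–Puiseux theorem*, J. Log. Anal. 5 (2013); arXiv:1304.6770.
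* **[PR1]** A. Parusiński, A. Rainer, *Regularity of roots of polynomials*, Ann. Sc. Norm. Super. Pisa (5) 16 (2016), 481–517.
* **[PR2]** A. Parusiński, A. Rainer, *Optimal Sobolev regularity of roots of polynomials*, Ann. Sci. Éc. Norm. Supér. 51 (2018); arXiv:1506.01512.
* **[PR3]** A. Parusiński, A. Rainer, *Selections of bounded variation for roots of smooth polynomials*, Selecta Math. 26 (2020); arXiv:1705.10492.
* **[PR4]** A. Parusiński, A. Rainer, *Sobolev lifting over invariants*, SIGMA 17 (2021), 037.
* **[PR5]** A. Parusiński, A. Rainer, *On the continuity of the solution map for polynomials*, arXiv:2410.01326.
* **[PR6]** A. Parusiński, A. Rainer, *Natural reparameterization and continuity of the solution map for polynomials*, arXiv:2609.39389.
* **[Sch]** G. W. Schwarz, *The topology of algebraic quotients*, in Topological Methods in Algebraic Transformation Groups, Progr. Math. 80 (1989).
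* **[St]** G. W. Stewart, *On scaled projections and pseudoinverses*, Linear Algebra Appl. 112 (1989).
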